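\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Tset}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Gt}{\tilde{\Gamma}}
\newcommand{\Phit}{\tilde{\Phi}}
\newcommand{\Pinm}{\Pi^{n,m}}
\newcommand{\Span}{\mathrm{span}}
\newcommand{\rev}[1]{\overleftarrow{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[One-sided Fej\'er-Riesz factorizations]{A short proof of the one-sided Fej\'er-Riesz factorization theorem on the bi-circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geronimo and Iliev found the conditions, in terms of recurrence coefficients, under which a positive moment functional on the bi-circle is represented by a weight $1/|p(z,w)|^2$, where the polynomial $p$ has no zeros for $|z|=1$, $|w|\le 1$. Their theorem decides which positive trigonometric polynomials factor as $|p|^2$ with such a $p$. We give a short, self-contained proof. Necessity comes from a single subspace, defined by orthogonality to a half-strip of monomials. Sufficiency comes from applying the one-variable Bernstein-Szeg\H{o} formula twice, first in $z$ and then in $w$.
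\end{abstract}

\maketitle

\section{Introduction}

Writing a positive polynomial as a square, or as a sum of squares, is a classical problem. For trigonometric polynomials of one variable it is settled by the Fej\'er-Riesz lemma: a strictly positive $Q$ equals $|p|^2$ on the unit circle, where $p$ is a polynomial of the same degree with no zeros in the closed disk. In two variables a factorization
\begin{equation}\label{1.1}
Q(\theta,\varphi)=|p(e^{i\theta},e^{i\varphi})|^2
\end{equation}
is exceptional, and one asks how to recognize it from the moments of $1/Q$. Geronimo and Woerdeman \cite{GW1} answered this question for polynomials $p$ with no zeros in the closed bi-disk, and Knese \cite{Kn1,Kn2} recast and extended their work by means of reproducing kernels. Geronimo and Iliev \cite{GI} treated the larger class of polynomials that are required to be nonzero only for $|z|=1$, $|w|\le1$. For $Q$ of degree $(n,m)$ their criterion is
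\begin{equation}\label{1.2}
\cK_{n,m}[\Gt^1_{n,m}\Gt^{\dagger}_{n,m}]^{j}(\cK^1_{n,m})^T=0,\qquad j=0,1,\dots,n-1,
\end{equation}
where the four matrices are recurrence coefficients of the orthogonal polynomials of \cite{GW2}.

We know of two proofs. The original one obtains \eqref{1.2} from the Gohberg-Semencul formula, the theory of matrix orthogonal polynomials, and an induction based on four identities among recurrence coefficients from \cite{GB,GW2}. Its converse part uses two matrix normal forms, a bivariate Christoffel-Darboux formula and a second Gohberg-Semencul formula. The later proof of Geronimo, Iliev and Knese \cite{GIK2}, which is the work closest to ours, is geometric. It shows that \eqref{1.2} is equivalent to a \emph{split-shift} decomposition of a space of polynomials. To obtain the decomposition from $p$, it factors $p(z,0)$ according to the location of its zeros, builds two subspaces from the factors, and establishes their orthogonality properties through a chain of lemmas involving contour integrals. The converse goes through a sum of squares formula. That approach also describes all the decompositions, which we do not attempt.

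The proof given here rests on two observations.
\begin{itemize}
\item[(i)] The decomposition need not be computed. The polynomials orthogonal to the half-strip $\{z^jw^k: j<n,\ 0\le k<m\}$ supply a suitable subspace, and its properties can be checked in a few lines. The zeros of $p(z,0)$ play no role.
\item[(ii)] In the converse direction, the Bernstein-Szeg\H{o} formula in $z$ writes the given inner product as an average of inner products on polynomials in $w$. The decomposition and its reflection give two orthonormal bases for each of these, and the bases show that multiplication by $w$ is isometric. The same formula, now in $w$, yields the nonvanishing of $p$ and the representation of the moments together.
\end{itemize}
Only linear algebra, orthogonal projection in $L^2$ and the mean value property are used. No result is quoted without proof.

Several of the ingredients are known, and we reprove them for completeness. Lemma~\ref{le3.1} is the reformulation of \eqref{1.2} in \cite[Section~6]{GIK2}. Lemma~\ref{le3.2} is the classical matrix Bernstein-Szeg\H{o} theorem \cite{DGK}; see \cite{L} for the geometric treatment of the scalar case. Lemma~\ref{le4.1} is a form of \cite[Lemma~4.2]{GI}, and the use of the parametric Christoffel-Darboux kernel in its proof comes from \cite{GIK1} and \cite[Section~3]{GIK2}. The choice of $p$ as the reverse of the one vector left over by the decomposition, and the idea of freezing $z$ on the circle, are those of \cite[Lemma~4.4]{GI}. Adding and subtracting kernels of subspaces follows \cite{Kn1}. Our contribution is the arguments (i) and (ii).

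Section~\ref{se2} fixes the notation and states the theorems, and Section~\ref{se3} collects the preliminary facts. The two implications are proved in Section~\ref{se4}. The formula for $|p|^2$ and the factorization theorem are deduced in Section~\ref{se5}, and Section~\ref{se6} contains an example.

\section{Statement of results}\label{se2}
\subsection{Basic notations}
Let $\Tset$ be the unit circle and $\sigma$ the normalized Lebesgue measure on it. Fix integers $n,m\ge0$ and put
\[
\Pinm=\Span\{z^iw^j:|i|\le n,\ |j|\le m\},\qquad
\cP_{k,l}=\Span\{z^iw^j:0\le i\le k,\ 0\le j\le l\},
\]
so that $\cP_{k,l}=\{0\}$ if $k<0$ or $l<0$. We write $\Cset_l[w]$ for the polynomials in $w$ of degree at most $l$, and $\bar f(z,w)=\overline{f(\bar z,\bar w)}$. A linear functional $\cL$ on $\Pinm$ is a \emph{positive moment functional} if
\[
\ip{f}{g}=\cL\bigl(f(z,w)\,\bar g(1/z,1/w)\bigr)
\]
is an inner product on $\cP_{n,m}$. Multiplication by $z$ is then isometric on $\cP_{n-1,m}$, multiplication by $w$ is isometric on $\cP_{n,m-1}$, and the reflection
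\[
\rev{f}(z,w)=z^nw^m\bar f(1/z,1/w)
\]
is an anti-unitary involution of $\cP_{n,m}$. The orthogonal projection onto a subspace $H$ is denoted by $P_H$.

Let $\Phi_{k,l}$ and $\Phit_{k,l}$ be column vectors whose entries are orthonormal bases of $\cP_{k,l}\ominus\cP_{k-1,l}$ and $\cP_{k,l}\ominus\cP_{k,l-1}$, respectively. In \cite{GI} these are the bases produced by the Gram-Schmidt process in the lexicographical and reverse lexicographical orderings, but any choice will do. For column vectors $\Phi=(\phi_i)$ and $\Psi=(\psi_j)$, let $\ip{\Phi}{\Psi}$ be the matrix with entries $\ip{\phi_i}{\psi_j}$. The coefficients in \eqref{1.2} are
\begin{align*}
\cK_{n,m}&=\ip{\Phi_{n,m-1}}{\Phit_{n-1,m}},&
\cK^1_{n,m}&=\ip{w\Phi_{n,m-1}}{z^{n-1}w^m\bar{\Phit}_{n-1,m}(1/z,1/w)},\\
\Gt_{n,m}&=\ip{\Phit_{n-1,m}}{\Phit_{n,m}},&
\Gt^1_{n,m}&=\ip{z\Phit_{n-1,m}}{\Phit_{n,m}},
\end{align*}
and $\dagger$ denotes the conjugate transpose. If $n=0$ or $m=0$, condition \eqref{1.2} is empty; the proofs below include these cases.

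\subsection{Main results}
The following statements are Theorems 2.3 and 2.4 of \cite{GI}.

\begin{Theorem}[Geronimo-Iliev]\label{th2.1}
Let $\cL$ be a positive moment functional on $\Pinm$. The following are equivalent.
\begin{itemize}
\item[{\rm(i)}] There is a polynomial $p\in\cP_{n,m}$, with no zeros for $|z|=1$, $|w|\le1$, such that
\begin{equation}\label{2.1}
\cL(f)=\int_{\Tset^2}\frac{f(z,w)}{|p(z,w)|^2}\,d\sigma(z)\,d\sigma(w)\qquad\text{for all }f\in\Pinm.
\end{equation}
\item[{\rm(ii)}] The equations \eqref{1.2} hold.
\end{itemize}
Furthermore, every $p$ as in {\rm(i)} satisfies, on $\Tset^2$,
\begin{equation}\label{2.2}
|p|^2=\Phi_{n,m}^T\overline{\Phi_{n,m}}-\Phi_{n,m-1}^T\overline{\Phi_{n,m-1}}
=\Phit_{n,m}^T\overline{\Phit_{n,m}}-\Phit_{n-1,m}^T\overline{\Phit_{n-1,m}}.
\end{equation}
\end{Theorem}

\begin{Theorem}[Fej\'er-Riesz factorization]\label{th2.2}
A strictly positive trigonometric polynomial $Q$ of degree $(n,m)$ has a factorization \eqref{1.1}, with $p$ of degree $(n,m)$ and nonzero for $|z|=1$, $|w|\le1$, if and only if the functional $\cL(f)=\int_{\Tset^2}f\,Q^{-1}\,d\sigma\,d\sigma$ satisfies \eqref{1.2}.
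\end{Theorem}

\section{Preliminary results}\label{se3}
For $l=m-1,m$ we set
\[
F_l=\cP_{n,l}\ominus\cP_{n-1,l},\qquad E_l=\cP_{n,l}\ominus z\cP_{n-1,l},
\]
and we put
\[
X=\cP_{n-1,m}\ominus\cP_{n-1,m-1},\qquad Y=\cP_{n,m}\ominus\cP_{n,m-1}.
\]
The entries of $\Phi_{n,l}$, $\Phit_{n-1,m}$ and $\Phit_{n,m}$ are orthonormal bases of $F_l$, $X$ and $Y$. We have $\dim F_l=\dim E_l=l+1$, $\dim X=n$, $\dim Y=n+1$, and
\begin{equation}\label{3.1}
\cP_{n,m}\ominus\cP_{n-1,m-1}=X\oplus F_m=Y\oplus F_{m-1}.
\end{equation}
The reflection maps $\cP_{n-1,m}$, $\cP_{n,m-1}$ and $\cP_{n-1,m-1}$ onto $z\cP_{n-1,m}$, $w\cP_{n,m-1}$ and $zw\cP_{n-1,m-1}$, so
\begin{equation}\label{3.2}
\rev{F_m}=E_m,\qquad \rev{F_{m-1}}=wE_{m-1}.
\end{equation}

\subsection{Recurrence coefficients and invariant subspaces}

\begin{Lemma}\label{le3.1}
The equations \eqref{1.2} hold if and only if there is a subspace $N\subset X$ such that
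\begin{equation}\label{3.3}
P_XF_{m-1}\subset N,\qquad zN\subset Y,\qquad P_X(zN)\subset N.
\end{equation}
\end{Lemma}

\begin{proof}
Define $T:X\to X$ by $Tx=P_XP_Y(zx)$. By \eqref{3.2}, the entries of $\Psi=z^nw^{m-1}\bar\Phi_{n,m-1}(1/z,1/w)$ are an orthonormal basis of $E_{m-1}$. Applying operators entrywise, we have
\begin{gather*}
P_X\Phi_{n,m-1}=\cK_{n,m}\Phit_{n-1,m},\qquad
T\Phit_{n-1,m}=\Gt^1_{n,m}\Gt^\dagger_{n,m}\Phit_{n-1,m},\\
\ip{z\Phit_{n-1,m}}{\Psi}=\cL\bigl(z^{1-n}w^{1-m}\,\Phit_{n-1,m}\Phi_{n,m-1}^T\bigr)=(\cK^1_{n,m})^T.
\end{gather*}
Hence the matrix in \eqref{1.2} is $\ip{zT^jP_X\Phi_{n,m-1}}{\Psi}$. Let $N_0$ be the smallest $T$-invariant subspace containing $P_XF_{m-1}$. By the Cayley-Hamilton theorem, \eqref{1.2} says that $zN_0\perp E_{m-1}$. Since $zX\perp z\cP_{n-1,m-1}$ in any case, this is the same as $zN_0\perp\cP_{n,m-1}$, that is, $zN_0\subset Y$.

If $zN\subset Y$, then $Tx=P_X(zx)$ on $N$, and the last condition in \eqref{3.3} means that $N$ is $T$-invariant. Thus \eqref{1.2} implies \eqref{3.3} with $N=N_0$. Conversely, \eqref{3.3} implies $N_0\subset N$, and so $zN_0\subset Y$.
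\end{proof}

\subsection{Kernels on the circle $|z|=1$}
For $z\in\Tset$ and $w,\eta\in\Cset$ put $K_h(z;w,\eta)=h(z,w)\overline{h(z,\eta)}$. For a subspace $H\subset\cP_{n,m}$ with orthonormal basis $(h_i)$, the sum $K_H=\sum_iK_{h_i}$ does not depend on the basis, and it is additive over orthogonal sums. Because $|z|=1$, we have $K_{zH}=K_H$ for $H\subset\cP_{n-1,m}$. The definitions of $E_l$, $F_l$ and the decompositions \eqref{3.1} therefore give
\begin{equation}\label{3.4}
K_{E_l}=K_{F_l},\qquad K_{F_m}-K_{F_{m-1}}=K_Y-K_X.
\end{equation}
Finally, $K_{\rev{H}}(z;w,\eta)=(w\bar\eta)^m\,\overline{K_H(z;1/\bar w,1/\bar\eta)}$ for $w\eta\neq0$. Consequently an additive identity among kernels remains true when all the subspaces are reflected.

\subsection{The Bernstein-Szeg\H{o} formula}
For a finite-dimensional complex vector space $V$, let $V_d[t]$ be the space of polynomials in $t$ of degree at most $d$ with coefficients in $V$.

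\begin{Lemma}\label{le3.2}
Suppose that $V_d[t]$ carries an inner product for which $\|tg\|=\|g\|$ whenever $g\in V_{d-1}[t]$, and let $E=V_d[t]\ominus tV_{d-1}[t]$. Then the evaluation map $\epsilon_\zeta:E\to V$, $e\mapsto e(\zeta)$, is invertible for all $|\zeta|\le1$, and
\begin{equation}\label{3.5}
\|f\|^2=\int_\Tset\|\epsilon_\zeta^{-1}f(\zeta)\|^2\,d\sigma(\zeta)\qquad\text{for all }f\in V_d[t].
\end{equation}
\end{Lemma}

\begin{proof}
If $e\in E$ vanishes at $\zeta$, then $e=(t-\zeta)g$ with $g\in V_{d-1}[t]$. From $\zeta g=tg-e$ we get $|\zeta|^2\|g\|^2=\|g\|^2+\|e\|^2$, which forces $e=0$ when $|\zeta|\le1$. As $\dim E=\dim V$, the inverse $\epsilon_\zeta^{-1}$ exists and is analytic on the closed disk.

Let $I(f)$ be the integral in \eqref{3.5}. Write $f=e+tBf$ with $e\in E$ and $Bf\in V_{d-1}[t]$; this defines a linear operator $B$ on $V_d[t]$. Then $\epsilon_\zeta^{-1}f(\zeta)=e+\zeta\,\epsilon_\zeta^{-1}(Bf)(\zeta)$, and the last term has mean zero on $\Tset$. Hence
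\[
I(f)=\|e\|^2+I(Bf),\qquad\text{while}\qquad \|f\|^2=\|e\|^2+\|Bf\|^2 .
\]
If $Bf=\lambda f$ with $f\ne0$, then $e=(1-\lambda t)f\neq0$, and the second equation gives $|\lambda|<1$. Thus $B^k\to0$, and $I(f)-\|f\|^2=I(B^kf)-\|B^kf\|^2\to0$.
\end{proof}

\section{One-sided stable polynomials}\label{se4}
\subsection{Proof of (i)$\Rightarrow$(ii) in Theorem \ref{th2.1}}\label{ss4.1}
Let $p$ be as in (i) and $d\mu=|p|^{-2}d\sigma(z)\,d\sigma(w)$. By \eqref{2.1}, the inner product of $L^2(\mu)$ extends that of $\cP_{n,m}$. Let $S_l$ be the closed span in $L^2(\mu)$ of the half-strip
\[
\{z^jw^k:\ -\infty<j<n,\ 0\le k\le l\}.
\]
Since $|p|$ is bounded above and below on $\Tset^2$, the space $S_l$ consists of the functions in $L^2(\Tset^2)$ whose Fourier series involve only these monomials.

\begin{Lemma}\label{le4.1}
For $l=m-1$ and $l=m$ we have $F_l\perp S_l$.
\end{Lemma}

\begin{proof}
For $z\in\Tset$, let $\ip{\cdot}{\cdot}_z$ be the inner product of the measure $|p(z,w)|^{-2}d\sigma(w)$, and let $\kappa_l(z;w,\eta)$ be the corresponding reproducing kernel of $\Cset_l[w]$. Both $p(z,\cdot)$ and $\rev p(z,\cdot)$ have norm one, and by the mean value property
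\[
\ip{w^k}{p}_z=z^{-n}\ip{\rev p}{w^{m-k}}_z=\int_\Tset\frac{w^k}{p(z,w)}\,d\sigma(w)=0\qquad\text{for }k\ge1.
\]
So $\Cset_m[w]=\Cset_{m-1}[w]\oplus\Cset\rev p(z,\cdot)=w\Cset_{m-1}[w]\oplus\Cset p(z,\cdot)$, and therefore
\[
\kappa_m=\kappa_{m-1}+K_{\rev p}=w\bar\eta\,\kappa_{m-1}+K_p .
\]
Thus $(1-w\bar\eta)\kappa_{m-1}=K_p-K_{\rev p}$. The right-hand side involves only the powers $z^j$ with $|j|\le n$. Hence so does $\kappa_{m-1}$, and then so does $\kappa_m$. In particular, $z^j\kappa_l(z;w,\eta)\in S_l$ for all $j<0$ and $\eta\in\Cset$.

Now let $f\in F_l$, $h=P_{S_l}f$ and $u=f-h$. Then $u$ is a polynomial in $w$ of degree at most $l$ with coefficients in $L^2(\Tset)$. Integrating first in $w$, we find
\[
0=\ip{u}{z^j\kappa_l(z;w,\eta)}=\int_\Tset z^{-j}u(z,\eta)\,d\sigma(z)\qquad\text{for }j<0,\ \eta\in\Cset.
\]
So $u$ contains no negative powers of $z$, and neither does $h=f-u$. This puts $h$ in $\cP_{n-1,l}$, whence $\|h\|^2=\ip{f}{h}=0$.
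\end{proof}

\begin{proof}[Proof of {\rm(i)}$\Rightarrow${\rm(ii)}]
Set
\[
R=\{u\in\cP_{n,m}:u\perp S_{m-1}\},\qquad N=R\cap X.
\]
By Lemma~\ref{le4.1}, $R$ contains both $F_{m-1}$ and $F_m$. Every $u\in R$ is orthogonal to $\cP_{n-1,m-1}$, so \eqref{3.1} gives $P_Xu=u-P_{F_m}u\in R$. Thus
\[
P_XR\subset N.
\]
If $x\in N$, then $zx\in\cP_{n,m}$ is orthogonal to $zS_{m-1}$, a space which contains both $S_{m-1}$ and $\cP_{n,m-1}$. Thus
\[
zN\subset R\cap Y.
\]
These two inclusions and $F_{m-1}\subset R$ give all three conditions in \eqref{3.3}, and Lemma~\ref{le3.1} yields \eqref{1.2}.
\end{proof}

\subsection{Proof of (ii)$\Rightarrow$(i) in Theorem \ref{th2.1}}\label{ss4.2}
Take $N$ as in \eqref{3.3} and put $N'=X\ominus N$. The first condition in \eqref{3.3} gives $N'\perp F_{m-1}$, so $N'\subset Y$ by \eqref{3.1}. The other two give $zN\subset Y$ and $zN\perp N'$. Since $\dim Y=\dim X+1$, there is a unit vector $\psi$ with
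\begin{equation}\label{4.1}
X=N\oplus N',\qquad Y=zN\oplus N'\oplus\Cset\psi.
\end{equation}
We claim that $p=\rev\psi$ satisfies (i). From \eqref{3.4} and \eqref{4.1},
\begin{equation}\label{4.2}
K_{F_m}-K_{F_{m-1}}=K_Y-K_X=K_\psi.
\end{equation}
We rewrite this in two ways, first using $K_{F_l}=K_{E_l}$ and then by reflecting with the help of \eqref{3.2}:
\begin{equation}\label{4.3}
K_{E_m}=K_{E_{m-1}}+K_\psi=K_{wE_{m-1}}+K_p.
\end{equation}

Apply Lemma~\ref{le3.2} to $\cP_{n,m}$, with $t=z$, $d=n$ and $V=\Cset_m[w]$, so that $E=E_m$. For each $z\in\Tset$, the formula $\|a\|_z=\|\epsilon_z^{-1}a\|$ makes $\Cset_m[w]$ an inner product space, and
\begin{equation}\label{4.4}
\|f\|^2=\int_\Tset\|f(z,\cdot)\|_z^2\,d\sigma(z)\qquad\text{for all }f\in\cP_{n,m}.
\end{equation}

Fix $z\in\Tset$. Evaluating an orthonormal basis of $E_m$ at $z$ gives an orthonormal basis $b=(b_0,\dots,b_m)^T$ of $(\Cset_m[w],\|\cdot\|_z)$, with $b(w)^T\overline{b(\eta)}=K_{E_m}(z;w,\eta)$. Any other column $a$ of $m+1$ elements of $\Cset_m[w]$ with $a(w)^T\overline{a(\eta)}=K_{E_m}(z;w,\eta)$ is an orthonormal basis too, because $a=Ub$ for a square matrix $U$ satisfying $U^T\overline U=I$. Let $e_1,\dots,e_m\in\Cset_{m-1}[w]$ be obtained by evaluating an orthonormal basis of $E_{m-1}$ at $z$. By \eqref{4.3},
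\[
\{e_1,\dots,e_m,\psi(z,\cdot)\}\qquad\text{and}\qquad\{we_1,\dots,we_m,p(z,\cdot)\}
\]
are both orthonormal bases of $(\Cset_m[w],\|\cdot\|_z)$. Hence $e_1,\dots,e_m$ span $\Cset_{m-1}[w]$, multiplication by $w$ is isometric on this space, and $p(z,\cdot)$ is a unit vector spanning $\Cset_m[w]\ominus w\Cset_{m-1}[w]$.

We may therefore apply Lemma~\ref{le3.2} again, with $t=w$, $d=m$, $V=\Cset$ and $E=\Cset p(z,\cdot)$. Invertibility of the evaluation maps means that $p(z,w)\ne0$ for $|w|\le1$, and \eqref{3.5} reads
\[
\|a\|_z^2=\int_\Tset\frac{|a(w)|^2}{|p(z,w)|^2}\,d\sigma(w)\qquad\text{for all }a\in\Cset_m[w].
\]
Substituting this in \eqref{4.4} and polarizing, we obtain \eqref{2.1} for all products $f(z,w)\bar g(1/z,1/w)$ with $f,g\in\cP_{n,m}$. These span $\Pinm$, so (i) holds. \qed

\section{Proof of the factorization theorem}\label{se5}
Formula \eqref{2.2} and Theorem~\ref{th2.2} both follow from the uniqueness of the weight. This is usually derived from the maximum entropy principle \cite{BN}, but it also has a well-known one-line proof.

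\begin{Lemma}\label{le5.1}
If $Q_1,Q_2\in\Pinm$ are strictly positive on $\Tset^2$ and the weights $1/Q_1$ and $1/Q_2$ define the same functional on $\Pinm$, then $Q_1=Q_2$.
\end{Lemma}

\begin{proof}
Testing on $Q_1-Q_2$ gives $\int_{\Tset^2}(Q_1-Q_2)^2(Q_1Q_2)^{-1}d\sigma\,d\sigma=0$.
\end{proof}

\begin{proof}[Proof of \eqref{2.2}]
For the polynomial $p$ of Subsection~\ref{ss4.2} we have $|p|=|\psi|$ on $\Tset^2$, so \eqref{2.2} is \eqref{4.2} with $\eta=w\in\Tset$. By Lemma~\ref{le5.1}, every other polynomial satisfying (i) has the same modulus on $\Tset^2$. This completes the proof of Theorem~\ref{th2.1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2.2}]
A factorization of the stated kind gives condition (i) of Theorem~\ref{th2.1}, and hence \eqref{1.2}. Conversely, if \eqref{1.2} holds, Theorem~\ref{th2.1} provides $p\in\cP_{n,m}$, nonzero for $|z|=1$, $|w|\le1$, such that $1/|p|^2$ and $1/Q$ define the same functional on $\Pinm$. By Lemma~\ref{le5.1}, $Q=|p|^2$. The degree of $p$ is exactly $(n,m)$, because $p\in\cP_{k,l}$ implies $Q\in\Pi^{k,l}$.
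\end{proof}

\section{An example}\label{se6}
The proof computes $p$ from the moments: take $N=N_0$ from the proof of Lemma~\ref{le3.1}, find $\psi$ from \eqref{4.1}, and reflect it. To illustrate, let $n=m=1$ and let $\cL$ be the positive moment functional with
\[
\cL(1)=1,\qquad \cL(z)=\cL(w)=0,\qquad \cL(z/w)=a,\qquad \cL(zw)=b,
\]
where $a,b\in(-1,1)$. Then $X=\Cset w$, $F_0=\Cset z$ and $Y=\Span\{w-az,\ zw-b\}$. We find $\cK_{1,1}=a$ and $\cK^1_{1,1}=b$, so \eqref{1.2} reads $ab=0$.

If $a=0$, then $N=\{0\}$ satisfies \eqref{3.3}, and \eqref{4.1} gives
\[
\psi=\frac{zw-b}{\sqrt{1-b^2}},\qquad p=\frac{1-bzw}{\sqrt{1-b^2}}.
\]
This $p$ has no zeros in the closed bi-disk. If $b=0$, then $N=X$ satisfies \eqref{3.3}, and
\[
\psi=\frac{w-az}{\sqrt{1-a^2}},\qquad p=\frac{z-aw}{\sqrt{1-a^2}}.
\]
This $p$ vanishes at the origin, but not for $|z|=1$, $|w|\le1$.

\end{document}
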